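\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\down}{{\downarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Classifying idempotents in representation rings]{Classifying the idempotents in the representation ring of a quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any finite quiver $Q$ and any field of characteristic zero, we determine all idempotents of the representation ring $R(Q)$. Their span has an explicit basis, indexed by the indecomposable representations which occur exactly once in each of their own tensor powers. M\"obius inversion in the poset of these representations gives direct product decompositions of $R(Q)$, and every finite decomposition is refined by one of them. This answers a question of Kinser and Schiffler in characteristic zero. Over an algebraically closed field of positive characteristic, we show that idempotents are still determined by subsets of an analogous poset, but that the description of the subsets which occur fails.
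\end{abstract}
\maketitle

\section{Introduction}

The idempotents of a commutative ring record the ways in which it splits as a direct product. For rings built from representations of groups there is often nothing to record. Serre showed that the Grothendieck ring of a group has no idempotents except $0$ and $1$, and Gelaki extended this to many rigid tensor categories \cite{Gel}; see also \cite[\S3.10]{Ben}. By contrast, the representation ring $R(Q)$ of a quiver, formed with the pointwise tensor product, has many idempotents.

They are understood for some special classes of quivers. Herschend computed the representation rings of string algebras, which include the acyclic quivers of type $\widetilde A$ \cite{Her}, and Kinser determined $R(Q)$ modulo nilpotents for rooted trees \cite{Kin2}. The closest work to ours is that of Kinser and Schiffler \cite{KS}. They obtain orthogonal idempotents by M\"obius inversion in suitable categories of quivers over $Q$. For acyclic $Q$, a finite category PIE gives in this way a decomposition $R(Q)\cong\prod_{x}\langle e_x\rangle$ into principal ideals. They note that the $e_x$ need not be primitive, and ask when their method gives all idempotents, or how it can be improved to do so \cite[\S7, Question 3]{KS}.

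We approach this question through a poset of representations. Let $Q$ be a finite connected quiver, possibly with oriented cycles, and let $K$ be the ground field. Write $V\preceq W$ if $V$ is a direct summand of $W\otimes Z$ for some representation $Z$. Call an indecomposable $X$ \emph{quasi-idempotent} if
\[
X\otimes X\cong X\oplus Y\qquad\text{with } X\not\preceq Y .
\]
Let $\E=\E(Q)$ be the set of isomorphism classes of such $X$, and put $\down X=\{Y\in\E\mid Y\preceq X\}$. To an idempotent $e\in R(Q)$ we attach the set
\[
S(e)=\{X\in\E\mid X\text{ has nonzero coefficient in }eX\}.
\]

\begin{theorem}\label{thm:A}
Let $K$ be of characteristic zero or algebraically closed. Then $\preceq$ is a partial order on $\E$, and $S$ embeds the Boolean algebra of idempotents of $R(Q)$ in that of subsets of $\E$. The maximal indecomposables occurring in an idempotent $e$ have coefficient $1$ and belong to $S(e)$, and every element of $S(e)$ lies below one of them.
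\end{theorem}

Our main result finds the image of $S$ in characteristic zero.

\begin{theorem}\label{thm:B}
Let $K$ have characteristic zero.
\begin{enumerate}[(a)]
\item An indecomposable $X$ is quasi-idempotent if and only if it has multiplicity one in $X^{\otimes n}$ for every $n\ge1$.
\item For $X\in\E$, put $M=X\oplus X^{\otimes2}\oplus\dots\oplus X^{\otimes m}$, where $m=\max_x\dim X_x$. There is a unique idempotent $\ep_X$ congruent to
\[
M-\Lambda^2M+\Lambda^3M-\cdots
\]
modulo nilpotent elements, and $S(\ep_X)=\down X$.
\item The $\ep_X$ form a $\Z$-basis of the span of all idempotents of $R(Q)$. The image of $S$ is the Boolean algebra generated by the sets $\down X$.
\end{enumerate}
\end{theorem}

This yields an improvement of the kind that Kinser and Schiffler ask for. Call a finite set $F\subseteq\E$ \emph{closed} if it contains the identity representation and all maximal common lower bounds in $\E$ of any two of its elements. Let $\mu_F$ be the M\"obius function of the poset $F$.

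\begin{theorem}\label{thm:C}
Let $K$ have characteristic zero. For every closed $F\subseteq\E$ there is a decomposition by nonzero orthogonal idempotents
\[
R(Q)\cong\prod_{X\in F}\langle e^F_X\rangle,\qquad e^F_X=\sum_{Y\in F}\mu_F(Y,X)\,\ep_Y .
\]
Every decomposition of $R(Q)$ as a finite direct product of rings is refined by one of these. In particular, $R(Q)$ has finitely many idempotents if and only if $\E$ is finite, and then the $e^{\E}_X$ are its primitive idempotents.
\end{theorem}

Sections \ref{sec:cells} and \ref{sec:eig} develop the tools, and the three theorems are proved in Section \ref{sec:main}. In Section \ref{sec:over} we compare them with constructions from quivers over $Q$. We find exactly when PIE gives all idempotents. We also show that over $\mathbb C$ the $3$-Kronecker quiver has uncountably many idempotents, so that linearizations of quivers over $Q$ cannot produce them all. Section \ref{sec:p} shows that the description of the image of $S$ in Theorem \ref{thm:B} is false in every positive characteristic. We do not determine the image in that case.

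\section{Background}

All representations are finite dimensional. The tensor product in $\rep(Q)$ is taken at each vertex and each arrow. Its identity object $\one=\one_Q$ has $K$ at each vertex and identity maps on the arrows. By the Krull--Schmidt theorem, the indecomposables form a $\Z$-basis of $R=R(Q)$. An indecomposable \emph{occurs} in an element of $R$ if its coefficient is nonzero. We abbreviate $V^{\otimes n}$ to $V^n$, and write $V\mid W$ if $V$ is a retract of $W$. The relation $\preceq$ is a preorder compatible with $\otimes$.

A \emph{point} of a commutative ring is a homomorphism to an algebraically closed field. It is a \emph{$K$-point} if that field is an extension of $K$. An element is nilpotent exactly when it vanishes at all points. The next lemma is standard; compare \cite[\S4.2]{Gel}.

\begin{lemma}\label{lem:equal}
Idempotents $e,e'$ of a commutative ring $A$ are equal in each of the following cases:
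\begin{enumerate}[(a)]
\item $e-e'$ is nilpotent, or lies in an ideal $\mathfrak a$ with $\bigcap_n\mathfrak a^n=0$;
\item $A$ is free as an abelian group, and $e,e'$ agree at all $K$-points.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $(e-e')^3=e-e'$. In (b), the difference is nilpotent in $A\otimes K$, and so zero there. Hence it lies in $(\operatorname{char}K)A$, and (a) applies.
\end{proof}

\section{Cells and their identity objects}\label{sec:cells}

\subsection{The dimension attached to a cell}
As is customary (see for example \cite{MM}), we call the equivalence classes of indecomposables under $\preceq$ \emph{cells}. In this section and the next, we fix an indecomposable $X$ with $X\preceq X^2$ and denote its cell by $J$. Let $P=P_X$ be the ideal of $R$ spanned by the indecomposables $V$ with $X\not\preceq V$. Then $R/P$ is free as an abelian group, and the span $\Z J$ of $J$ is an ideal in it.

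Let $\N$ consist of the morphisms $f$ such that $\id_X$ does not factor through $f\otimes\id_Z$ for any $Z$. This class depends only on $J$. It is closed under composing and tensoring with arbitrary morphisms, and it is closed under sums because $\End(X)$ is local. We have $\id_V\in\N$ if and only if $V\in P$. Since $X\preceq X^2$,
\begin{equation}\label{eq:prime}
f,g\notin\N\quad\Longrightarrow\quad f\otimes g\notin\N .
\end{equation}

Let $a_n=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\sigma$, and let $a_n(V)$ be its action on $V^n$, which is zero for large $n$. In the spirit of Kimura's dimension \cite{Kim}, put
\[
d(V)=\max\{n\ge 0\mid a_n(V)\notin\N\}.
\]
Up to signs and permutations, the nonzero matrix entries of $a_n(V\oplus W)$ are the maps $a_i(V)\otimes a_{n-i}(W)$. So \eqref{eq:prime} gives $d(V\oplus W)=d(V)+d(W)$, and $d$ defines an additive map $R/P\to\Z$.

\subsection{The identity object}
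The following proof combines two standard constructions. One is Freyd's formal adjunction of images \cite{Fre}. The other is localization at an object with trivial symmetry, familiar from the theory of motives.

\begin{prop}\label{prop:unit}
Suppose that $d(X)$ is nonzero in $K$, as is automatic in characteristic zero. Then some $U\in J$ is an identity element of $\Z J$.
\end{prop}
\begin{proof}
Define a category $\A$ whose objects are the morphisms of $\rep(Q)$. A morphism from $f$ to $g$ is a pair $(u,u')$ with $gu\equiv u'f$ modulo $\N$. Two pairs are identified when their diagonals $gu$ agree modulo $\N$. This is an additive symmetric monoidal category, and $V\mapsto\id_V$ is a full tensor functor $\rep(Q)\to\A$. We write $V$ also for the image of $V$.

Put $d=d(X)$ and $A=X^d$. Consider the objects $D=a_d(X)$ and $E=a_{d-1}(X)$ of $\A$.

\emph{Step 1: the symmetry of $D\otimes D$ is the identity.} Over any field, the kernel of the action of $KS_{2d}$ on $(K^d)^{\otimes 2d}$ is the ideal generated by $a_{d+1}$ \cite[Theorem 4.2]{DP}. If $s$ exchanges the two blocks of $d$ factors, then $(s-1)(a_d\otimes a_d)$ lies in this kernel, because $a_d$ has rank one on $(K^d)^{\otimes d}$. The claim follows since $a_{d+1}(X)\in\N$.

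\emph{Step 2: $D\mid X\otimes E$.} For $b=1-\sum_{i=2}^d(1\,i)$ we have $a_d=b(1\otimes a_{d-1})=(1\otimes a_{d-1})b$. Thus $(b,1)$ and $(1,b)$ are morphisms $D\to X\otimes E\to D$. Their composite is $d\cdot\id_D$, as $a_db=d\,a_d$.

\emph{Step 3: $D^2\mid D^2\otimes W$ for a representation $W\preceq X$.} The identity of $X$ factors through $a_d(X)\otimes\id_Z$ for some $Z$. Since $X\preceq X^2$, we may take $Z\preceq X$. In $\A$, the endomorphism $a_d(X)$ of $A$ factors through $\theta=(1,a_d)\colon A\to D$. Hence there are $\alpha\colon X\to A\otimes Z$ and $\beta\colon D\otimes Z\to X$ with $\beta(\theta\otimes 1)\alpha=\id_X$. By Step 1, the composite
\[
D\otimes X\xrightarrow{1\otimes\alpha}D\otimes A\otimes Z\cong A\otimes D\otimes Z\xrightarrow{1\otimes\beta}A\otimes X
\]
is a section of $\theta\otimes\id_X$. So $\theta\otimes\id_{X\otimes E}$ has a section, and by Step 2 so does $\theta\otimes\id_D$. Thus $D^2\mid A\otimes D$. As $X\mid D\otimes Z$, we can take $W=Z\otimes X^{d-1}$.

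\emph{Step 4: localization.} Let $\A'$ have the objects of $\A$ and the morphism spaces
\[
\Hom_{\A'}(V,V')=\varinjlim_n\Hom_\A(D^n\otimes V,D^n\otimes V'),
\]
with transition maps $h\mapsto\id_D\otimes h$. Permutations of the factors $D$ act trivially. Therefore $\A'$ is symmetric monoidal, and if $h\colon D^n\otimes V\to D^n\otimes V'$ represents $g$, then the image of $h$ in $\A'$ is $\id_{D^n}\otimes g$. Let $T\colon\rep(Q)\to\A'$ be the natural tensor functor. By \eqref{eq:prime}, $T(V)=0$ if and only if $V\in P$. Step 3 provides morphisms $i\colon\one\to W$ and $\pi\colon W\to\one$ in $\A'$ with $\pi i=\id$.

We claim that $T$ is full on the representations $\preceq X$. Any $Y\preceq X$ satisfies $Y\preceq X^n$ for every $n$, so in $\A$ it is a retract of an object $D^n\otimes Y'$. Consequently, for every morphism $g$ of $\A'$ between representations, $\id_Y\otimes g$ comes from $\A$, and hence from $\rep(Q)$. If $g\colon V\to V'$ with $V,V'\preceq X$, this applies to each factor of
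\[
g=(\pi\otimes\id_{V'})(\id_W\otimes g)(i\otimes\id_V),
\]
which proves the claim.

It follows that $T$ sends the members of $J$ to pairwise nonisomorphic objects with local endomorphism rings. So for $V,V'\preceq X$, an isomorphism $T(V)\cong T(V')$ implies $V=V'$ in $R/P$. The idempotent $i\pi$ lifts to an idempotent of the finite dimensional algebra $\End(W)$, whose image $U$ satisfies $T(U)\cong\one$. Hence $UY=Y$ in $R/P$ for all $Y\in J$. By \eqref{eq:prime}, products of members of $J$ are nonzero in $R/P$. Thus $U$ has exactly one indecomposable summand outside $P$, and this summand is the required element.
\end{proof}

\section{Eigenvalues of representations}\label{sec:eig}

We now show that an idempotent takes the same value at all $K$-points of $R/P$ which are nonzero on $J$.

\begin{prop}\label{prop:value}
Let $K$ be of characteristic zero or algebraically closed, and let $\varphi\colon R/P\to k$ be a $K$-point with $\varphi(\Z J)\neq0$. Then $\varphi(e)=d(e)$ in $k$ for every idempotent $e$ of $R/P$.
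\end{prop}

\subsection{Characteristic zero}
Here the exterior powers make $R$ a special $\lambda$-ring (see \cite{Kin1} and \cite[Lemma 4.1]{Hei}). Since $\Lambda^nV\mid V^n$, so is $R/P$. We refer to \cite{Knu} for the basic properties of such rings. For a point $\varphi$ of $R$ and a representation $V$, define a multiset $\Sp_\varphi(V)$ of nonzero scalars by
\[
\varphi(\lambda_tV)=\sum_n\varphi(\Lambda^nV)\,t^n=\prod_{c\in\Sp_\varphi(V)}(1+ct),
\]
and let $r_\varphi(V)$ be its cardinality. By the $\lambda$-ring identities, $\Sp_\varphi$ takes direct sums to unions and tensor products to multisets of pairwise products. Hence $r_\varphi$ extends to a ring homomorphism $R\to\Z$. Note that $r_\varphi(V)\le\max_x\dim V_x$.

\begin{proof}[Proof of Proposition \ref{prop:value} in characteristic zero]
For a prime $\ell$, the Adams operation $\psi^\ell$ is a ring endomorphism with $\psi^\ell(e)\equiv e^\ell=e$ modulo $\ell$. So $\psi^\ell(e)=e$ by Lemma \ref{lem:equal}, and then $\psi^n(e)=e$ for all $n\geq 1$. As $R/P$ is torsion free, Newton's formulas give $\lambda_t(e)=1+et$. Write $e=V-W$. Comparing degrees in $\varphi(\lambda_tV)=(1+\varphi(e)t)\,\varphi(\lambda_tW)$ gives $r_\varphi(e)=\varphi(e)$.

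It remains to identify $r_\varphi$. It vanishes on $P$. It is positive on some member of $J$, and hence on every $V\succeq X$. The top coefficient of $\varphi(\lambda_tV)$ is nonzero, and $r_\varphi(\Lambda^nV)=\binom{r_\varphi(V)}{n}$ by the $\lambda$-ring identities. Therefore
\begin{equation}\label{eq:rank}
r_\varphi(V)=\max\{n\mid X\preceq\Lambda^nV\}=d(V).\qedhere
\end{equation}
\end{proof}

\subsection{Positive characteristic}
Exterior powers need no longer split off from tensor powers. We use instead the trace identity which comes from the vanishing of an antisymmetrizer, as in the invariant theory of matrices \cite{Pro}.

\begin{proof}[Proof of Proposition \ref{prop:value} in characteristic $p$]
We may assume $\varphi(X)\ne0$. An endomorphism $f$ of $V$ splits $V$ into generalized eigenspaces $V_c$, which are subrepresentations. Put
\[
\tau(f)=\sum_{c\in K}c\,\varphi(V_c).
\]
Equivalently, $\tau(f)=\sum_Y\operatorname{tr}(f_Y)\varphi(Y)$, where $f_Y$ is the image of $f$ in the matrix factor of $\End(V)/\operatorname{rad}$ belonging to the indecomposable $Y$. Thus $\tau$ is linear, $\tau(fg)=\tau(gf)$ and $\tau(f\otimes g)=\tau(f)\tau(g)$. It vanishes on $\N$, since $\id_{V_c}$ factors through $f$ for $c\neq0$.

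Let $\sigma_n$ be the cyclic permutation of $V^n$, and put $T_n(V)=\tau(\sigma_n)$. No mixed summand of $(V\oplus W)^n$ is fixed by $\sigma_n$, so $T_n$ is a ring homomorphism $R/P\to k$.

\emph{Step 1: $T_n(e)=\varphi(e)$ for all $n\ge1$.} If $n=p^jn'$ with $p\nmid n'$, then the semisimple part of $\sigma_n$ is a product of $p^j$ disjoint $n'$-cycles. Hence $T_n=T_{n'}^{\,p^j}$, and we may assume $p\nmid n$. Choose a homomorphism from $O=\Z[\zeta_n]$ to $K$, and use it to lift each $n$th root of unity $c\in K$ to an $n$th root of unity $\tilde c\in O$. For $m\mid n$, the eigenspaces of $\sigma_m$ define
\[
\Psi_m(V)=\sum_c (V^m)_c\otimes\tilde c\ \in\ (R/P)\otimes O.
\]
This is multiplicative. It is also additive: on an orbit of $h>1$ mixed summands, the eigenspaces for $c$ and $c\omega$ are isomorphic whenever $\omega^h=1$, so the orbit contributes zero. Suppose $m=\ell^jm'$, with $\ell$ a prime not dividing $m'$. Roots of unity of $\ell$-power order are congruent to $1$ modulo a prime $\mathfrak l$ of $O$ above $\ell$, so $\Psi_m\equiv\Psi_{m'}^{\,\ell^j}$ modulo $\mathfrak l$. Lemma \ref{lem:equal} gives $\Psi_m(e)=\Psi_{m'}(e)$. By induction $\Psi_n(e)=e\otimes1$, and the claim follows.

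\emph{Step 2: for a representation $V$ with $d=d(V)$, there are nonzero $x_1,\dots,x_d\in k$ with $T_n(V)=\sum_ix_i^n$ for all $n\ge1$.} This is clear for $d=0$. Otherwise let $I\subseteq k[t_1,\dots,t_d]$ be the ideal generated by all $\sum_it_i^n-T_n(V)$. By the Nullstellensatz, it is enough to show that $I$ contains no power of $t_1\cdots t_d$.

Given $Z$ and $g\in\End(V^d\otimes Z)$, define a linear form on the polynomial ring by
\[
F_g(t_1^{m_1}\cdots t_d^{m_d})=\tau(c_m\,a_d\,g).
\]
The operators act on $V^d\otimes Z\otimes V^{m_1+\dots+m_d}$, with $a_d$ acting on the first $d$ factors. The permutation $c_m$ of the factors $V$ has $d$ cycles, of which the $i$th has length $m_i+1$ and contains the $i$th factor. Different choices of $c_m$ are conjugate under permutations of the extra factors, so they give the same value.

Adjoin $n$ more factors $V$, permuted by $\sigma_n$, and call one of them $*$. The operator $(1-\sum_{i\le d}(i\,{*}))a_d$ antisymmetrizes $d+1$ factors, so it lies in $\N$. Multiplying by $(i\,{*})$ merges the $i$th cycle of $c_m$ with $\sigma_n$. Hence
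\[
0=\tau\Bigl(c_m\sigma_n\bigl(1-\textstyle\sum_i(i\,{*})\bigr)a_d\,g\Bigr)=T_n(V)F_g(t^m)-\sum_iF_g(t^mt_i^n).
\]
So every $F_g$ vanishes on $I$.

Since $a_d(V)\notin\N$, we can write $\id_X=\beta(a_d\otimes\id_Z)\alpha$. For $g=\alpha\beta$, the map $q=a_dg$ is an idempotent endomorphism of $B=V^d\otimes Z$ with image isomorphic to $X$. Let $n$ be a power of $p$. Splitting $B$ into the image and kernel of $q$, we find on $B^n$ that
\[
\tau\bigl(\sigma_n(q\otimes1\otimes\dots\otimes1)\bigr)=T_n(X)=\varphi(X)^n\ne0.
\]
The left side equals $F_{g'}((t_1\cdots t_d)^{n-1})$, where $g'\in\End(V^d\otimes Z^n)$ is $g\otimes1$ followed by the cyclic permutation of the factors $Z$. So $(t_1\cdots t_d)^{n-1}\notin I$ for arbitrarily large $n$, as required.

Finally, write $e=V-W$. The two steps give
\[
\sum_{i=1}^{d(V)}x_i^n-\sum_{j=1}^{d(W)}y_j^n=\varphi(e)\cdot1^n\qquad(n\ge1)
\]
with all $x_i,y_j$ nonzero. The sequences $(c^n)_{n\ge1}$ with $c\in k^\times$ are linearly independent, so the identity also holds for $n=0$. This is the assertion.
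\end{proof}

\section{Main results on idempotents}\label{sec:main}

\subsection{Leading terms}
In this subsection $K$ is of characteristic zero or algebraically closed.

\begin{lemma}\label{lem:cell}
If $X\preceq X^2$ and $J$ is the cell of $X$, then a nonzero idempotent $e$ of $\Z J$ is a member of $J$ and is the identity of $\Z J$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:equal}, some $K$-point of $R/P$ takes the value $1$ at $e$. So $d(e)=1$ in $K$ by Proposition \ref{prop:value}, and $d$ is nonzero in $K$ on some member of $J$. Proposition \ref{prop:unit} now gives an identity $U\in J$. Both $e$ and $U$ vanish at a $K$-point which kills $\Z J$, and both equal $1$ at any other $K$-point. Hence $e=U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
An indecomposable $X$ is quasi-idempotent exactly when $X^2=X$ in $R/P_X$. By Lemma \ref{lem:cell}, a cell contains at most one such $X$, so $\preceq$ is a partial order on $\E$. For $X\in\E$ and an idempotent $e\in R$, the lemma also shows that
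\begin{equation}\label{eq:eX}
eX=\begin{cases}X&\text{if }X\in S(e)\\0&\text{otherwise}\end{cases}\qquad\text{in }R/P_X.
\end{equation}
Thus $S$ is a homomorphism of Boolean algebras. Moreover $X\in S(e)$ implies $e\notin P_X$, so $X$ lies below an indecomposable occurring in $e$.

Now let $X$ be maximal among the indecomposables occurring in $e$. Since $e=e^2$, we have $X\mid X'\otimes X''$ for some $X',X''$ occurring in $e$. By maximality these lie in the cell $J$ of $X$, so $X\preceq X^2$. Again by maximality, the image of $e$ in $R/P_X$ is an idempotent of $\Z J$ in which $X$ occurs. By Lemma \ref{lem:cell} it equals $X$. So $X$ has coefficient $1$, is quasi-idempotent, and lies in $S(e)$. In particular $S(e)\ne\emptyset$ for $e\ne0$, and $S$ is injective.
\end{proof}

\subsection{A basis of idempotents}
For the rest of this section $K$ has characteristic zero.

\begin{lemma}\label{lem:eps}
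Suppose $X\mid X^2$. Define $m$ and $M$ as in Theorem \ref{thm:B}, and put $u=1-\lambda_{-1}(M)$. There is a unique idempotent $\ep_X$ with $\ep_X-u$ nilpotent. It is a $\Z$-linear combination of summands of positive powers of $X$, and a point $\varphi$ satisfies $\varphi(\ep_X)=1$ if and only if $r_\varphi(X)>0$.
\end{lemma}
\begin{proof}
We have $\varphi(u)=1-\prod_{c\in\Sp_\varphi(M)}(1-c)$, which is $0$ if $r_\varphi(X)=0$. Suppose $r_\varphi(X)>0$. Since $X\mid X^2$, each element of $\Sp_\varphi(X)$ is a product of two such elements. So we can choose $c_i,b_i\in\Sp_\varphi(X)$ with $c_i=c_{i+1}b_{i+1}$ for all $i\ge0$. As $r_\varphi(X)\le m$, there are $0\le i<j\le m$ with $c_i=c_j$. Then $1=b_{i+1}\cdots b_j$ lies in $\Sp_\varphi(M)$, and $\varphi(u)=1$.

It follows that $(u-u^2)^n=0$ for some $n\geq 1$, and $\ep_X=1-(1-u^n)^n$ has the required properties. Uniqueness follows from Lemma \ref{lem:equal}.
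\end{proof}

For $X\in\E$, choose a $K$-point $\varphi$ of $R/P_X$ with $\varphi(X)=1$, and write $r_X=r_\varphi$. By \eqref{eq:rank}, this ring homomorphism $R\to\Z$ is given by
\[
r_X(V)=\max\{n\mid X\preceq\Lambda^nV\}.
\]
By \eqref{eq:eX} and Proposition \ref{prop:value}, an idempotent $e$ satisfies
\begin{equation}\label{eq:test}
X\in S(e)\iff\varphi(e)=1\iff r_X(e)=1 .
\end{equation}

For a representation $V$, let $R_V$ be the subring spanned by the summands of the $V^n$ with $n\ge0$, and put $\E_V=\E\cap R_V$. The next lemma bounds the length of chains in $\E_V$.

\begin{lemma}\label{lem:chain}
If $Y\prec X$ in $\E_V$, then $r_X(V)<r_Y(V)\le\max_x\dim V_x$.
\end{lemma}
\begin{proof}
We have $r_X\le r_Y$ on all representations. Equality on $V$ would give equality on each $V^n$, and hence on each of its summands. Then $r_X(Y)=r_Y(Y)>0$, so $X\preceq Y$, a contradiction.
\end{proof}

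\begin{proof}[Proof of Theorem \ref{thm:B}]
(a) If $X\in\E$, then $X^n=X$ in $R/P_X$, so the multiplicity is one. Conversely, suppose $X$ has multiplicity one in every $X^n$. Then $X\mid X^2$, and $X$ is not nilpotent in $R/P_X$. By Lemma \ref{lem:eps}, the image of $\ep_X$ in $R/P_X$ is a nonzero idempotent of $\Z J$. By Lemma \ref{lem:cell}, $\Z J$ therefore has an identity $U\in J$, and $U\mid X^n$ for some $n\geq 1$. If $U\not\cong X$, then $X^{n+1}$ has the summand $(X\oplus U)\otimes X$, which contains $X$ twice. So $X\cong U$ is quasi-idempotent.

(b) By Lemma \ref{lem:eps} and \eqref{eq:test}, we have $Y\in S(\ep_X)$ if and only if $r_Y(X)>0$, that is, $Y\preceq X$.

(c) The matrix $(r_Y(\ep_X))$ is unitriangular, so the $\ep_X$ are linearly independent. Any idempotent lies in some $R_V$. We fix $V$, and show that each idempotent $e\in R_V$ lies both in the span of the $\ep_X$ and in the Boolean algebra they generate.

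Let $e\ne0$. By Theorem \ref{thm:A}, the maximal elements of $S(e)$ are finite in number and lie in $\E_V$. Choose one of them, $X$, for which $h=r_X(V)$ is smallest. We use descending induction on $h$ and, for fixed $h$, induction on the number of maximal elements attaining it. We have
\[
e=(\ep_X-e')+e'',\qquad e'=\ep_X(1-e),\quad e''=e(1-\ep_X),
\]
and $e',e''$ are idempotents of $R_V$. All elements of $S(e')$ lie strictly below $X$, so by Lemma \ref{lem:chain} either $e'=0$ or $e'$ has a larger value of $h$. The maximal elements of $S(e'')=S(e)\setminus\down X$ are those of $S(e)$ other than $X$. So the claim holds for $e'$ and $e''$, and therefore for $e$.
\end{proof}

\subsection{Direct product decompositions}
The orthogonalization below is the usual one in the M\"obius algebra of a poset \cite{Gre}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
For $X,Y\in\E$ we have $\down X\cap\down Y=S(\ep_X\ep_Y)$. By Theorem \ref{thm:A}, this set has finitely many maximal elements, and each of its elements lies below one of them. Hence if $F$ is closed and $Z\in\E$, the finite nonempty set $\{X\in F\mid Z\preceq X\}$ is directed downwards. Let $\bar Z$ be its least element. Then
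\[
r_Z(e_X^F)=\sum_{Y\in F,\ \bar Z\preceq Y\preceq X}\mu_F(Y,X)=\delta_{\bar Z,X}.
\]
The homomorphisms $r_Z$ are jointly injective on the span of the idempotents. Indeed, an element of the span is a combination of nonzero orthogonal idempotents, and their images under $S$ are disjoint and nonempty. So the $e^F_X$ are nonzero orthogonal idempotents with sum $1$.

Next we show that any finite set $F_0\subseteq\E$ containing $\one$ lies in a closed set. Let $V$ be the direct sum of its members. Obtain $F_{n+1}$ from $F_n$ by adding all maximal common lower bounds of pairs. By Theorem \ref{thm:A} these are finite subsets of $\E_V$. An element added at any step after the first lies strictly below one added at the previous step. So the process stops, by Lemma \ref{lem:chain}.

By Theorem \ref{thm:B}, any finitely many idempotents therefore lie in $\sum_{X\in F}\Z\ep_X=\bigoplus_{X\in F}\Z e_X^F$ for some closed $F$. Each of them is then a sum of some of the $e_X^F$. The remaining assertions follow.
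\end{proof}

\section{Comparison with quivers over $Q$}\label{sec:over}

A quiver over $Q$ is a finite quiver $Y$ with a morphism $f\colon Y\to Q$. Its \emph{linearization} $L(Y)$ has the vertices of $Y$ as a basis. An arrow $\alpha$ of $Q$ sends a vertex $y$ to the sum of the heads of the arrows over $\alpha$ which start at $y$.

\subsection{Trees over $Q$}
If $Y$ is a tree, let $\rho_Y(V)$ be the multiplicity of $\one_Y$ in the pullback $f^*V$. Kinser showed that this \emph{rank function} is a ring homomorphism, and that in characteristic zero $\rho_Y(\Lambda^nV)=\binom{\rho_Y(V)}n$ \cite{Kin1}. Every tree contributes to $\E$, without any condition on its linearization or its fiber products.

\begin{prop}
Let $K$ have characteristic zero, let $Q$ be acyclic, and let $Y$ be a tree over $Q$. Then $\rho_Y=r_X$ for a unique $X\in\E$.
\end{prop}
\begin{proof}
We compose paths from left to right. Let $\Sigma_x$ be the set of pairs $(y,p)$, with $y$ a vertex of $Y$ and $p$ a path from $f(y)$ to $x$, where we identify $(y,f(\beta)p)$ with $(y',p)$ for each arrow $\beta\colon y\to y'$. Dually, let $\Theta_x$ be the set of pairs $(q,y)$, with $q$ a path from $x$ to $f(y)$, where we identify $(q,y)$ with $(qf(\beta),y')$. These sets are finite.

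Form the quiver over $Q$ with vertex set $\coprod_x\Sigma_x\times\Theta_x$ and an arrow $(s,\alpha u)\to(s\alpha,u)$ over $\alpha\colon x\to x'$ for each $s\in\Sigma_x$ and $u\in\Theta_{x'}$. The trivial paths define a morphism from $Y$ to this quiver. Let $\widehat Y$ be the component containing its image, and put $M=L(\widehat Y)$.

A morphism $\one_Y\to f^*V$ amounts to a family of vectors $v_s$ with $V_\alpha v_s=v_{s\alpha}$. A morphism $f^*V\to\one_Y$ amounts to a family of linear forms $\xi_u$ with $\xi_uV_\alpha=\xi_{\alpha u}$. The scalar $\xi_u(v_s)$ is constant on $\widehat Y$ and is the composite of the two morphisms. If it equals $1$, then
\[
(s,u)\mapsto(s,u)\otimes v_s,\qquad(s,u)\otimes v\mapsto\xi_u(v)\,(s,u)
\]
are morphisms exhibiting $M\mid M\otimes V$. For $V=M$ such families exist: let $v_s$ be the sum of the vertices $(s,u)$ of $\widehat Y$, and put $\xi_u(s,u')=\delta_{u,u'}$.

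So $M$ has an indecomposable summand $X'$ with $\rho_Y(X')>0$, and $X'\preceq V$ if and only if $\rho_Y(V)>0$. In particular $X'\preceq X'\otimes X'$. By Proposition \ref{prop:unit}, the cell of $X'$ contains some $X\in\E$, and $r_X(V)=\max\{n\mid\rho_Y(\Lambda^nV)>0\}=\rho_Y(V)$. Uniqueness holds because $r_X$ determines the cell of $X$.
\end{proof}

\subsection{When PIE suffices}
The idempotents $e_x$ of \cite[\S6]{KS} are nonzero and orthogonal, with sum $1$. They lie in the span of the linearizations of the objects $x$ of PIE. When $Q$ is a tree, these objects are just the connected subquivers.

\begin{prop}
Let $Q$ be acyclic and $K$ any field. The $e_x$ are all primitive if and only if $Q$ is of type $A$, or $Q$ is a tree with a single branch vertex and all arrows point towards that vertex, or all point away from it.
\end{prop}
\begin{proof}
Let $Q$ be of one of these forms. Extension of scalars is injective on $R$, so we may take $K$ algebraically closed. We show that every $X\in\E$ equals $\one_T$, where $T$ is its support. Then there are at most as many elements of $\E$ as idempotents $e_x$, and Theorem \ref{thm:A} shows that the $e_x$ are primitive.

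The claim is clear if $T$ has type $A$. Otherwise we may assume, by duality, that all arrows of $T$ point towards its branch vertex $c$. Fix a split injection $\Delta\colon X\to X^2$. Each $\xi\in X_c^*$ extends uniquely to a morphism $X\to\one_T$, and so gives an endomorphism $\Delta_\xi=(1\otimes\xi)\Delta$ of $X$. These have no common kernel in $X_c$, so they do not all lie in the nilpotent ideal $\operatorname{rad}\End(X)$. Let $U_i\subseteq X_c$ be the image of the space at the tip of the $i$th arm. If $\xi$ kills $U_i$, then $\Delta_\xi$ vanishes at that tip and lies in the radical. So the annihilators of the $U_i$ do not span $X_c^*$, that is, $\bigcap U_i\ne0$. A nonzero vector of the intersection gives a split injection $\one_T\to X$, and the claim follows.

Conversely, if the $e_x$ are primitive, then every idempotent is a sum of some of them. If $Q$ is not a tree, the strings winding around a cycle give infinitely many idempotents (see \cite[\S4]{Her} and \cite[\S\S5,\,7]{KS}). So let $Q$ be a tree not of the listed forms. Then there are three arrows, in different branches at some vertex $c$, which neither all point towards $c$ nor all point away. Otherwise all arrows would be oriented alike with respect to each branch vertex, which is impossible if there are two branch vertices.

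By duality, assume that two of the three arrows point towards $c$. On the $D_4$ quiver with this orientation, let $W$ have $K^2$ at the center, the two coordinate lines as incoming maps, and $(1\ 1)$ as outgoing map. Let $C$ be the simple representation at the center. Then $W^2=W+2C$, as observed in \cite{Kin1}, and $WC=2C$. So $W-2C$ is idempotent. Transfer it to the smallest subtree containing the three arrows by placing identity maps on the other arrows, and extend by zero. The resulting idempotent is not in the span of the $\one_T$.
\end{proof}

\subsection{A continuous family}

\begin{prop}
Let $Q$ consist of three arrows $\alpha_1,\alpha_2,\alpha_3\colon x\to y$, and let $K$ be uncountable. Then $R(Q)$ has uncountably many idempotents. In particular, some of them lie outside the span of all summands of linearizations of quivers over $Q$.
\end{prop}
\begin{proof}
Let $s\in K^3$ have nonzero coordinates with sum zero. Define $X$ by letting $X_x$ have basis $u,v$ and $X_y=K^3$, with $\alpha_iu=s$ and with $\alpha_iv$ the $i$th standard basis vector. The vector $u$ generates a copy of $\one$, giving an exact sequence
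\[
0\to\one\to X\to\Omega\to0 .
\]
It does not split, since a linear form taking equal values on the standard basis kills $s$. The representation $\Omega$ is indecomposable and determines $s$ up to a scalar.

The three vectors $\alpha_iv$ are pairwise independent in $\Omega_y$, so their tensor squares are independent. Hence $\Omega^2$ is projective, and $X\otimes\Omega\cong\Omega\oplus\Omega^2$. The kernel of $X^2\to\Omega^2$ consists of two copies of $X$ glued along $\one$. It retracts onto $X$ with kernel $\Omega$, so $X^2\cong X\oplus\Omega\oplus\Omega^2$. It follows that $X-\Omega$ is idempotent.

Since $\Hom(\one,\Omega)=0$ and the sequence does not split, $\Omega$ is not a summand of $X$. So the idempotent determines $\Omega$, and hence $s$ up to a scalar. The last assertion holds because there are only countably many finite quivers over $Q$.
\end{proof}

\section{A counterexample in positive characteristic}\label{sec:p}

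\begin{prop}
Let $K$ be algebraically closed of characteristic $p>0$, and let $Q$ be the quiver $x\to y\rightrightarrows z$. There is $W\in\E$ such that $\down W$ is not in the image of $S$.
\end{prop}
\begin{proof}
Each indecomposable representation of the Kronecker subquiver is either a \emph{band}, with both maps invertible, or a \emph{string}. We use the following rules from \cite[\S4]{Her}. A band of dimension $(n,n)$ times a string $M$ is $nM$. A product of two strings is a sum of strings no longer than either, and $M^2$ is $M$ plus shorter strings. So all strings lie in $\E$, as does the identity representation $E$ of the subquiver. The rules also show that the dimension $g(V)$ at $y$ of the band part of the restriction of $V$ defines a ring homomorphism $g\colon R\to\Z$.

Let $e$ be an idempotent. For a sufficiently long string $M$, the coefficient of $M$ in $eM$ is $g(e)$. A band of dimension $(n,n)$ with $p\nmid n$, tensored with its contragredient, has $E$ as a summand. So $g(P_E)\subseteq p\Z$, and \eqref{eq:eX} shows that $E\in S(e)$ if and only if $g(e)=1$. Thus if $S(e)$ contains all strings, it contains $E$.

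Now let $W_x=K$, and let $W_y=W_z$ be the algebra of $K$-valued functions on $\Z/p$. The three maps are the inclusion of the constants, the identity, and the cyclic shift. Then $W$ is indecomposable, since the shift is a single Jordan block. Multiplication $W^2\to W$ is a split surjection whose kernel vanishes at $x$, so $W\in\E$. Every string $M$ lies in $\down W$, because $WM=pM$.

On the Kronecker subquiver, $W\otimes Z$ is the pushforward of a representation $Z'$ of its connected $p$-fold cover. Morphisms $E\to W\otimes Z\to E$ there correspond to morphisms $\one\to Z'\to\one$. Their composite is a sum of $p$ equal scalars, one for each sheet, and so is zero. Hence $E\notin\down W$.
\end{proof}

\section{Future Directions}

\begin{enumerate}[1)]
\item What is the image of $S$ in positive characteristic? In particular, is every quasi-idempotent representation a maximal term of some idempotent?
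\item Can $\E(Q)$ be listed explicitly for all tame quivers? For which $Q$ is it countable when $K=\mathbb C$?
\end{enumerate}

\end{document}
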